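\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{cleveref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\sN}{\mathsf N}
\newcommand{\sE}{\mathsf E}
\newcommand{\sB}{\mathsf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\operatorname{TV}}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\Crefname{assumption}{Assumption}{Assumptions}

\title{Optimal Subexponential Exploration for Online Reinforcement Learning under Realizability and Coverability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
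\maketitle

\begin{abstract}
We determine the minimax exponent of online reinforcement learning when the optimal action-value function lies in a known finite class $\cF$ and the environment has all-policy coverability $C$. Bellman completeness, models of density ratios, and resets are all unavailable. With horizon $H$ and $A$ actions, the standard guarantee in this setting requires a number of episodes proportional to $A^H$. We give a learner, based on capped importance weights, that finds an $\varepsilon$-optimal policy from
\[
O\!\left(\frac{AH^2\log|\cF|}{\varepsilon^2}\,
\exp\sqrt{2H\log A\,\log(32C/\varepsilon)}\right)
\]
episodes. A lower bound shows that this exponent is optimal, including the constant $\sqrt2$, whenever $\log(AH)\ll\log(C/\varepsilon)\ll H\log A$. It is optimal up to a constant factor when $C/\varepsilon$ is a polynomial in $AH$ of sufficiently large degree. An adaptive version attains the same exponent without knowing $C$ or $\varepsilon$.
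\end{abstract}

\section{Introduction}\label{sec:intro}

A reinforcement learning agent collects data with one policy and uses them to judge others. Each policy produces its own distribution of states, while the Bellman equation is the same for all of them. Exploration is therefore a problem of covariate shift in which the learner chooses the source distribution and does not know the target. Coverability limits how different these distributions can be. We ask how many episodes are needed under this condition when the learner can represent the optimal value function and nothing else.

Consider a Markov decision process (MDP) with horizon $H$, countable state spaces $\mathcal X_h$, a fixed initial state $x_1$, and a set $\mathcal A$ of $A\ge2$ actions. An episode evolves as
\begin{align}
(r_h,x_{h+1})\sim P_h(\cdot\mid x_h,a_h),\qquad h=1,\ldots,H,
\label{eq:model}
\end{align}
where the kernels $P_h$ are unknown, $r_h\ge0$, and $\sum_hr_h\le1$. Policies may be randomized and may depend on the history. Write $J(\pi)=\E^\pi\sum_hr_h$ and $J^*=\sup_\pi J(\pi)$. The learner runs $n$ episodes, each from $x_1$, and returns a policy $\widehat\pi$. Its error is $J^*-\E J(\widehat\pi)$.

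Many models with large observation spaces have small coverability. Examples include block MDPs, low-rank MDPs, and systems in which a small controlled component is observed together with arbitrary exogenous noise \citep{xie2023,mhammedi2024}. In such problems a useful value function may be much simpler than the dynamics.

\subsection{Literature review}
\citet{xie2023} introduced coverability and proved a polynomial sample bound for classes that are closed under Bellman backups. They left open what happens under realizability alone. Polynomial bounds also hold if the learner has a realizable class of density ratios \citep{amortila2024} or can reset to visited states \citep{mhammedi2024}. Realizability suffices when the Bellman rank is small \citep{jiang2017}, but coverability does not control that rank \citep{xie2023}. Without an additional assumption, the best upper bound we know in the literature is $O(A^H\varepsilon^{-2}\log|\cF|)$, obtained from uniformly random trajectories \citep{kearns1999}. It makes no use of coverability.

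Lower bounds under realizability and coverage have been developed for offline data by \citet{foster2022} and \citet{jia2024}. These works, like \citet{sekhari2021}, conceal latent variables with a random decoder, and we use that device as well. The result closest in form to ours is due to \citet{li2026}, who obtains the complexity $\exp\Theta(\sqrt H)$ for learning a realizable policy class. His algorithm balances importance sampling inside blocks of steps against amplification between blocks, and his lower bound uses a sequence of combination locks. Our arguments have the same block structure. His learner, however, is given resets to a distribution that dominates every transition kernel. Ours has no exploratory distribution, and coverability does not imply that such a dominating distribution exists.

Truncation of importance weights is classical \citep{ionides2008,cortes2010}, and \citet{amortila2024} apply it to modeled occupancy ratios. It is also used by \citet{xu2026} for regression under covariate shift. Because their regression function is shared across distributions, a weighted residual stays centered under any cap. The cap then acts in only two ways: it divides the effective sample size, and it discards the target mass above the threshold. The same principle applies to our Bellman residuals, with the cap placed on a density ratio between distributions of \emph{candidate value functions}. This ratio is chosen by the learner and need not be modeled. We borrow their validation over a dyadic grid, and our lower bound, like theirs, dilutes a hard instance by an uninformative atom. Our update rule is exponential weighting \citep{auer2002} with an optimistic term in the style of \citet{zhang2022}.

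\subsection{Contributions}
\begin{itemize}
\item \textbf{Subexponential learning from realizability alone.}
\Cref{thm:upper} replaces the factor $A^H$ by $\exp\sqrt{2H\log A\log(32C/\varepsilon)}$, up to a polynomial factor. The dependence on the class remains linear in $\log|\cF|$.

\item \textbf{The exact minimax exponent.}
Define
\begin{align}
\Lambda=\log(C/\varepsilon),\qquad \sE=\sqrt{2H\Lambda\log A}.
\label{eq:exponent}
\end{align}
\Cref{thm:lower} gives a matching lower bound. The minimax number of episodes is $\exp\{(1+o(1))\sE\}$ throughout the range $\log(AH)\ll\Lambda\ll H\log A$. In particular, coverability and accuracy affect the exponent only through their ratio.

\item \textbf{Adaptation to unknown coverability.}
\Cref{thm:adaptive} attains the same exponent with a procedure whose only inputs are the class and the number of episodes.
\end{itemize}

\section{Oracle learning}\label{sec:oracle}
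We first consider a learner with one tuning parameter, which an oracle may choose using $C$ and $\varepsilon$. \Cref{sec:adaptive} selects this parameter from data.

Let $\cF$ be a known finite class, with $|\cF|\ge2$, of sequences $f=(f_h)_{h=1}^H$ of functions $f_h:\mathcal X_h\times\mathcal A\to[0,1]$. Write $V_{f,h}(x)=\max_af_h(x,a)$ and $V_{f,H+1}=0$. Let $\pi_f$ be the greedy policy of $f$, with ties broken in a fixed order.

\begin{assumption}[\textbf{Realizability}]\label{ass:real}
The optimal action-value function $Q^*$ belongs to $\cF$.
\end{assumption}

\begin{assumption}[\textbf{Coverability}]\label{ass:cover}
For every $h\le H$, the function $\mu_h(x)=\sup_\pi\Pp^\pi(x_h=x)$ satisfies
$\sum_{x\in\mathcal X_h}\mu_h(x)\le C$.
\end{assumption}

The supremum is over all policies. By dynamic programming, restricting it to Markov policies does not change it. \Cref{ass:cover} is the cumulative-reachability form of coverability \citep{xie2023}, written for states. The all-policy state--action coefficient of \citet{mhammedi2024} equals $A\max_h\sum_x\mu_h(x)$. The learner does not know $\mu_h$.

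\begin{definition}[Minimax sample complexity]
Let $\sN=\sN(H,A,C,M,\varepsilon)$ be the smallest $n\ge1$ with the following property. For all state spaces and every class with $|\cF|\le M$, some learner using $n$ episodes has error at most $\varepsilon$ in every MDP satisfying \Cref{ass:real,ass:cover}.
\end{definition}

\subsection{Oracle learner}
The learner maintains a distribution $p$ with full support on $\cF$. At selected steps it moves this distribution toward the most optimistic candidates, subject to a cap on the density ratio.

\begin{definition}[Capped weights]\label{def:weights}
Fix $h$, $x\in\mathcal X_h$, and $\tau\ge1$. List $\cF$ as $f^{(1)},f^{(2)},\ldots$ in decreasing order of $V_{f,h}(x)$, breaking ties in a fixed order. With $s_i=\sum_{l\le i}p(f^{(l)})$, define
\[
w_{h,\tau}(x,f^{(i)})=\frac{\min\{1,\tau s_i\}-\min\{1,\tau s_{i-1}\}}{p(f^{(i)})}.
\]
\end{definition}
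These weights satisfy $0\le w_{h,\tau}\le\tau$ and $\sum_fp(f)w_{h,\tau}(x,f)=1$. Write $p_{h,x}(v)=p\{f:V_{f,h}(x)>v\}$. The set in braces is an initial segment of the list, so
\begin{align}
\sum_fp(f)w_{h,\tau}(x,f)\one\{V_{f,h}(x)>v\}=\min\{1,\tau p_{h,x}(v)\}.
\label{eq:tail}
\end{align}

The tuning parameter $R\ge2$ is the factor by which the cap grows. Set $E_R=\sqrt{2H\log A\log R}$, and divide the horizon into consecutive blocks of lengths
\begin{align}
T_k=\left\lceil\frac{E_R-(k-1)\log R}{\log A}\right\rceil,\qquad k=1,2,\ldots.
\label{eq:blocks}
\end{align}
We stop when the horizon is covered, and shorten the last block if necessary. \Cref{lem:schedule} shows that this is well defined. Let $L$ be the number of blocks, let $h_k$ be the first step of block $k$, and put $h_{L+1}=H+1$. For an offset $j\in\{0,\ldots,L-1\}$, set
\[
\tau_{k,j}=2^jR^{k-1},\qquad w_{k,j}=w_{h_k,\tau_{k,j}}.
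\]

The policy $\pi[p,j]$ draws a candidate $F_k$ at step $h_k$ with probabilities $p(f)w_{k,j}(x_{h_k},f)$, and follows $\pi_{F_k}$ during block $k$. The policy $\pi[p]$ first draws $j$ uniformly and then runs $\pi[p,j]$. Candidates are tested through the block residuals
\[
Z_k(f)=V_{f,h_k}(x_{h_k})-\sum_{h=h_k}^{h_{k+1}-1}r_h-V_{f,h_{k+1}}(x_{h_{k+1}})\in[-2,1].
\]
Finally, define the variance factor and the effective sample size by
\begin{align}
\sB_R=A\exp\sqrt{2H\log A\log(8R)},\qquad
\mathsf n_{\rm eff}=\frac{n}{H^2\sB_R}.
\label{eq:neff}
\end{align}

\begin{algorithm}[ht]
\caption{Exploration with capped weights}\label{alg:oracle}
\small
\textbf{Input:} Class $\cF$, number of episodes $n$, and ratio $R\ge2$.
\par\smallskip
\textbf{Initialization:} Let $p_1$ be uniform on $\cF$, and set $\eta=\{\log|\cF|/(10H^2\sB_Rn)\}^{1/2}$. Repeat Steps 1--3 for $t=1,\ldots,n$, computing all weights from $p_t$.
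\par\medskip
{\bf Step 1.} Draw $j\in\{0,\ldots,L-1\}$ and $k\in\{1,\ldots,L\}$ independently and uniformly. Run $\pi[p_t,j]$ before block $k$, and play uniform actions from step $h_k$ onward.
\par\medskip
{\bf Step 2.} For every $f\in\cF$, compute
\[
\widehat\ell_t(f)=-V_{f,1}(x_1)
+LA^{T_k}\one\{\text{all actions in block $k$ agree with }\pi_f\}\,w_{k,j}(x_{h_k},f)Z_k(f).
\]
{\bf Step 3.} Set $p_{t+1}(f)\propto p_t(f)\exp\{-\eta\widehat\ell_t(f)\}$.
\par\medskip
\textbf{Output:} The uniform mixture $\widehat\pi$ of $\pi[p_1],\ldots,\pi[p_n]$.
\end{algorithm}

The residual of $Q^*$ under its greedy policy is conditionally centered, so capping never biases its test. The possible loss comes from replacing $F_k$ by $F_{k+1}$. Coverability gives
\[
\Pp(F_k=f,\ x_{h_{k+1}}=x)\le\tau_{k,j}\,p(f)\,\mu_{h_{k+1}}(x).
\]
Hence $F_k$ is rarely among the top $1/(R\tau_{k,j})$ fraction of candidates at the next switch, and its replacement is usually at least as optimistic. Testing block $k$ has variance proportional to $\tau_{k,j}A^{T_k}$. The decreasing lengths in \eqref{eq:blocks} keep this product nearly constant in $k$.

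\subsection{Statistical guarantees}

\begin{theorem}[Oracle bound]\label{thm:upper}
Suppose \Cref{ass:real,ass:cover} hold. For every $R\ge2$ and $n\ge1$, the output of \Cref{alg:oracle} satisfies
\begin{align}
J^*-\E J(\widehat\pi)\le\frac{2C}{R}\one\{L>1\}+\sqrt{\frac{40\log|\cF|}{\mathsf n_{\rm eff}}}.
\label{eq:upper}
\end{align}
In particular, for $0<\varepsilon\le1$ and $R=4C/\varepsilon$, the error is at most $\varepsilon$ whenever
\[
n\ge\frac{160AH^2\log|\cF|}{\varepsilon^2}\exp\sqrt{2H\log A\,\log(32C/\varepsilon)}.
\]
\end{theorem}

The first term of \eqref{eq:upper} is the value lost above the caps, and the second is the estimation error. For fixed $A$, $C$, and $\varepsilon$, the sample bound is $e^{O(\sqrt H)}\log|\cF|$. The next result applies to all learners, including those that return policies unrelated to $\cF$.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $C\ge2$, $0<\varepsilon\le1/4$, and $M\ge A^H$. With $\Lambda$ and $\sE$ as in \eqref{eq:exponent},
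\[
\log\sN\ge\left(1-\frac{\log(288AH^3)}{\Lambda}\right)\sE-4\Lambda.
\]
\end{theorem}

The hard instances contain one genuine combination lock and many decoys, all driven by the same actions. The decoys share a short memory of past actions, which keeps coverability small. Most decoys are removed at the end of each phase. The removal probability is designed so that a learner can rarely distinguish a decoy from the genuine lock. The phase lengths decrease linearly, like the blocks in \eqref{eq:blocks}.

\begin{corollary}[Minimax exponent]\label{cor:sharp}
Consider a sequence of parameters with $C\ge2$, $\varepsilon\le1/4$, and $M\ge A^H$. If $\log(AH)=o(\Lambda)$, $\Lambda=o(H\log A)$, and $\log\log M=o(\sE)$, then
\[
\log\sN=(1+o(1))\sqrt{2H\log A\,\log(C/\varepsilon)}.
\]
\end{corollary}
\begin{proof}
The conditions give $\Lambda\to\infty$ and $\Lambda=o(\sE)$. \Cref{thm:upper} gives $\log\sN\le\sE\sqrt{1+(\log32)/\Lambda}+O(\Lambda)+\log\log M$. \Cref{thm:lower} gives $\log\sN\ge(1-o(1))\sE$.
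\end{proof}

The bounds also identify the order of the exponent for polynomial parameters. Take $A=2$, $M=2^H$, and $C/\varepsilon=H^c$ for a fixed $c>3$. Then $\sN=\exp\Theta(\sqrt{H\log H})$. This holds both for $\varepsilon=1/4$ and for $C=2$. The polynomial bounds available with completeness or resets therefore do not extend to this setting.

\begin{remark}
\Cref{thm:upper} holds for all parameters, but \Cref{thm:lower} is vacuous when $C/\varepsilon\le288AH^3$, and we do not claim optimality there. The upper bound uses coverability of policies that switch between candidates. We do not prove it when only the greedy policies $\pi_f$ are covered. Our results concern sample complexity, and \Cref{alg:oracle} enumerates $\cF$.
\end{remark}

\section{Adaptive learning}\label{sec:adaptive}
\Cref{alg:oracle} uses $C$ and $\varepsilon$ only through $R$. Since the value of a policy can be estimated by running it, we can train on a grid of ratios and compare the results on fresh episodes. Let $D=\lceil H\log_2A\rceil$.

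\begin{algorithm}[ht]
\caption{Adaptive exploration}\label{alg:adaptive}
\small
\textbf{Input:} Class $\cF$ and a budget of $2Dn$ episodes.
\par\medskip
{\bf Step 1.} For $i=1,\ldots,D$, run \Cref{alg:oracle} for $n$ episodes with $R=2^i$, obtaining $\widehat\pi_i$.
\par\medskip
{\bf Step 2.} Run each $\widehat\pi_i$ for $n$ further episodes, and let $\widehat J_i$ be its average return.
\par\medskip
\textbf{Output:} A policy $\widehat\pi=\widehat\pi_i$ with the largest $\widehat J_i$.
\end{algorithm}

\begin{theorem}\label{thm:adaptive}
Suppose \Cref{ass:real,ass:cover} hold, and let $0<\varepsilon\le1$. The output of \Cref{alg:adaptive} has error at most $\varepsilon$ whenever
\[
n\ge\frac{160AH^2\log|\cF|}{\varepsilon^2}\exp\sqrt{2H\log A\,\log(128C/\varepsilon)}.
\]
\end{theorem}
Under the conditions of \Cref{cor:sharp}, the required budget $2Dn$ is at most $\exp\{(1+o(1))\sE\}$. Adaptation therefore leaves the minimax exponent unchanged.

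\appendix

\section{Technical results for \Cref{sec:oracle}}

\subsection{Capped weights}

\begin{lemma}\label{lem:schedule}
The blocks in \eqref{eq:blocks} cover the horizon with $L\le\min\{H,\lceil E_R/\log R\rceil\}$. Moreover, $\tau_{k,j}A^{T_k}\le\sB_R$ for all $k$ and $j$.
\end{lemma}
\begin{proof}
Write $\rho=\log R$ and $L_0=\lceil E_R/\rho\rceil$. The first $L_0$ lengths in \eqref{eq:blocks} are positive, and their sum is at least
\[
\frac1{\log A}\int_0^{E_R/\rho}(E_R-s\rho)\,ds=\frac{E_R^2}{2\rho\log A}=H.
\]
This proves the first assertion. Next,
\[
\tau_{k,j}A^{T_k}\le2^{L-1}Ae^{E_R}
\le A\exp\left\{E_R\left(1+\frac{\log2}{\rho}\right)\right\}\le\sB_R,
\]
where the first inequality uses \eqref{eq:blocks}; the second uses $L-1\le E_R/\rho$; and the third uses $(\rho+\log2)^2/\rho\le\rho+3\log2$ for $\rho\ge\log2$.
\end{proof}

Fix $p$. Let $\E_{k,j,f}$ denote expectation under the policy that runs $\pi[p,j]$ before block $k$ and $\pi_f$ from step $h_k$ onward. For every bounded function $\varphi(f)$ of $f$ and the trajectory up to $x_{h_{k+1}}$, the definition of $\pi[p,j]$ gives
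\begin{align}
\E^{\pi[p,j]}\varphi(F_k)=\sum_fp(f)\,\E_{k,j,f}\bigl[w_{k,j}(x_{h_k},f)\varphi(f)\bigr].
\label{eq:change}
\end{align}
For $k<L$, define the loss at a switch by
\[
U_k=V_{F_k,h_{k+1}}(x_{h_{k+1}})-V_{F_{k+1},h_{k+1}}(x_{h_{k+1}}).
\]

\begin{lemma}\label{lem:switch}
Under \Cref{ass:cover},
\[
\E^{\pi[p]}\sum_{k<L}(U_k)_+\le\frac{2C}{R}\one\{L>1\}.
\]
\end{lemma}
\begin{proof}
{\bf Step 1.}
Fix $k<L$ and $j$, write $h=h_{k+1}$, and work under $\pi[p,j]$. For all $f$ and $x$,
\begin{align}
\Pp(F_k=f,\ x_h=x)
=p(f)\E_{k,j,f}\bigl[w_{k,j}(x_{h_k},f)\one\{x_h=x\}\bigr]
\le\tau_{k,j}p(f)\mu_h(x),
\label{eq:joint}
\end{align}
where the equality uses \eqref{eq:change}; and the inequality uses the cap and the definition of $\mu_h$.

By \eqref{eq:tail}, the event $\{x_h=x,\ V_{F_{k+1},h}(x)\le v\}$ has probability zero unless $R\tau_{k,j}p_{h,x}(v)<1$. Therefore,
\begin{align}
\E(U_k)_+
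&=\int_0^1\Pp\bigl(V_{F_{k+1},h}(x_h)\le v<V_{F_k,h}(x_h)\bigr)\,dv\nonumber\\
&\le\int_0^1\sum_x\mu_h(x)\,\tau_{k,j}p_{h,x}(v)\one\{R\tau_{k,j}p_{h,x}(v)<1\}\,dv,
\label{eq:switch}
\end{align}
where the inequality sums \eqref{eq:joint} over the candidates with $V_{f,h}(x)>v$.

{\bf Step 2.}
Neither $\mu_h$ nor $p_{h,x}$ depends on $j$. Since $\tau_{k,j}$ doubles with $j$, every $y\ge0$ satisfies
\[
\sum_j\tau_{k,j}y\,\one\{R\tau_{k,j}y<1\}\le2/R.
\]
Averaging \eqref{eq:switch} over the $L$ offsets and using \Cref{ass:cover} gives $\E^{\pi[p]}(U_k)_+\le2C/(RL)$. Summing over the $L-1$ switches proves the lemma.
\end{proof}

\begin{lemma}\label{lem:value}
Suppose \Cref{ass:real,ass:cover} hold, and define
\[
\ell_p(f)=-V_{f,1}(x_1)+\frac1L\sum_{j=0}^{L-1}\sum_{k=1}^L
\E_{k,j,f}\bigl[w_{k,j}(x_{h_k},f)Z_k(f)\bigr].
\]
Then
\[
J^*-J(\pi[p])\le\sum_fp(f)\ell_p(f)-\ell_p(Q^*)+\frac{2C}R\one\{L>1\}.
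\]
\end{lemma}
\begin{proof}
{\bf Step 1.}
When block $k$ is played with $\pi_{Q^*}$, the Bellman equation shows that $Z_k(Q^*)$ has mean zero given $x_{h_k}$. Hence $\ell_p(Q^*)=-J^*$.

{\bf Step 2.}
Along a trajectory of $\pi[p]$,
\[
\sum_{k=1}^LZ_k(F_k)=V_{F_1,1}(x_1)-\sum_{h=1}^Hr_h-\sum_{k<L}U_k.
\]
Integrating \eqref{eq:tail} over $v\in[0,1]$ gives $\E V_{F_1,1}(x_1)\ge\sum_fp(f)V_{f,1}(x_1)$. Consequently,
\[
\sum_fp(f)\ell_p(f)
=\E^{\pi[p]}\sum_kZ_k(F_k)-\sum_fp(f)V_{f,1}(x_1)
\ge-J(\pi[p])-\frac{2C}R\one\{L>1\},
\]
where the equality uses \eqref{eq:change}; and the inequality uses the two preceding facts and \Cref{lem:switch}. Combining the two steps proves the lemma.
\end{proof}

\subsection{Proof of \Cref{thm:upper}}
\begin{proof}
{\bf Step 1.}
We may assume $n\ge\sB_R\log|\cF|$, since otherwise the right side of \eqref{eq:upper} exceeds one. Let $\E_t$ denote expectation given the episodes before $t$.

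Fix $j$, $k$, and the trajectory up to $x_{h_k}$. The uniform actions in block $k$ all agree with $\pi_f$ with probability $A^{-T_k}$. Conditional on agreement, the block has the law generated by $\pi_f$. Averaging over $j$ and $k$ gives $\E_t\widehat\ell_t(f)=\ell_{p_t}(f)$. Moreover,
\begin{align}
\E_t\sum_fp_t(f)\widehat\ell_t(f)^2
\le2+8L^2\,\E_t\Bigl[A^{T_k}\sum_fp_t(f)w_{k,j}(x_{h_k},f)^2\Bigr]
\le10H^2\sB_R,
\label{eq:variance}
\end{align}
where the first inequality uses $|Z_k|\le2$ and the probability of agreement; and the second uses $w_{k,j}^2\le\tau_{k,j}w_{k,j}$, the normalization of the weights, and \Cref{lem:schedule}. The same lemma gives $|\widehat\ell_t|\le3H\sB_R$. Our assumption on $n$ then implies $\eta|\widehat\ell_t|\le1$.

{\bf Step 2.}
We obtain
\begin{align*}
J^*-\E J(\widehat\pi)-\frac{2C}R\one\{L>1\}
&\le\frac1n\E\sum_{t=1}^n\Bigl\{\sum_fp_t(f)\widehat\ell_t(f)-\widehat\ell_t(Q^*)\Bigr\}\\
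&\le\frac{\log|\cF|}{\eta n}+10\eta H^2\sB_R
=\sqrt{\frac{40\log|\cF|}{\mathsf n_{\rm eff}}},
\end{align*}
where the first inequality uses \Cref{lem:value} and unbiasedness; the second uses \Cref{lem:hedge} and \eqref{eq:variance}; and the equality uses the choice of $\eta$. With $R=4C/\varepsilon$ and the stated sample size, both terms of \eqref{eq:upper} are at most $\varepsilon/2$.
\end{proof}

\section{Technical results for \Cref{sec:adaptive}}
\begin{proof}[Proof of \Cref{thm:adaptive}]
{\bf Step 1.}
Let $R_0$ be the power of two in $[8C/\varepsilon,16C/\varepsilon)$, and let $R=2^i=\min\{R_0,2^D\}$. If $R=R_0$, the first term of \eqref{eq:upper} is at most $\varepsilon/4$. Otherwise $R\ge A^H$, so $L=1$ and that term vanishes. Since $8R\le128C/\varepsilon$, the second term is at most $\varepsilon/2$. Thus $J^*-\E J(\widehat\pi_i)\le3\varepsilon/4$.

{\bf Step 2.}
Conditional on the training episodes, Hoeffding's lemma gives
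\[
\E\max_{l\le D}|\widehat J_l-J(\widehat\pi_l)|\le\sqrt{\log(2D)/(2n)}.
\]
Selection loses at most twice this amount. Since $\log(2D)\le AH$, the condition on $n$ implies $n\ge32\varepsilon^{-2}\log(2D)$. The selection loss is therefore at most $\varepsilon/4$.
\end{proof}

\section{Auxiliary results}
The first three lemmas are standard.

\begin{lemma}\label{lem:hedge}
Let $p_1$ be uniform on $\cF$, and let $p_{t+1}\propto p_te^{-\eta\ell_t}$ with $\eta|\ell_t|\le1$. For every $g\in\cF$,
\[
\sum_{t=1}^n\Bigl\{\sum_fp_t(f)\ell_t(f)-\ell_t(g)\Bigr\}
\le\frac{\log|\cF|}\eta+\eta\sum_{t=1}^n\sum_fp_t(f)\ell_t(f)^2.
\]
\end{lemma}
\begin{proof}
The product $\prod_t\sum_fp_t(f)e^{-\eta\ell_t(f)}$ is at least $|\cF|^{-1}e^{-\eta\sum_t\ell_t(g)}$. Take logarithms, and use $e^{-y}\le1-y+y^2$ for $|y|\le1$ and $\log(1+y)\le y$.
\end{proof}

\begin{lemma}\label{lem:tv}
Let $P$ and $P'$ be laws of finite sequences generated by kernels $P_t(\cdot\mid\mathrm{past})$ and $P'_t(\cdot\mid\mathrm{past})$. Then
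\[
\TV(P,P')\le\E_P\sum_t\TV\bigl(P_t(\cdot\mid\mathrm{past}),P'_t(\cdot\mid\mathrm{past})\bigr).
\]
\end{lemma}
\begin{proof}
Couple the next entries maximally as long as the sequences agree, and sum the probabilities of a first disagreement.
\end{proof}

\begin{lemma}\label{lem:max}
For each $a$ in a finite set $\mathcal I$, let $X_1(a),\ldots,X_N(a)$ be independent variables in $[0,1]$ with means at most $\delta$. Then $\E\max_a\sum_gX_g(a)\le\log|\mathcal I|+2N\delta$.
\end{lemma}
\begin{proof}
Since $e^y\le1+2y$ on $[0,1]$, we have $\E\exp\sum_gX_g(a)\le e^{2N\delta}$. Sum over $a$ and apply Jensen's inequality.
\end{proof}

The last lemma describes how quickly the waiting time for a run of $d$ successes acquires a constant hazard rate. The generating function \eqref{eq:runs} is classical \citep[Chapter~XIII]{feller1968}.

\begin{lemma}\label{lem:runs}
Let $0<q\le1/2$, and let $d\ge1$ be an integer. Define $G_j=1$ for $0\le j<d$ and
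\[
G_j=(1-q)\sum_{i=1}^dq^{i-1}G_{j-i}\qquad\text{for }j\ge d.
\]
There exists $b\in(0,q^d]$ such that the numbers $W_0=-b$ and $W_j=(1-b)G_{j-1}-G_j$, $j\ge1$, satisfy
\[
|W_j|\le q^{\max\{j+1,d\}}\qquad\text{for every }j\ge0.
\]
\end{lemma}
\begin{proof}
{\bf Step 1.}
The function $\lambda\mapsto(1-q)\sum_{l=1}^dq^{l-1}\lambda^{-l}$ decreases from $\infty$ to $1-q^d$ on $(0,1]$. Let $\lambda$ be the point where it equals one, and set $b=1-\lambda$. The function is at least $(1-q^d)/\lambda$, so $0<b\le q^d$. For $j<d$ we have $W_j=-b$, which proves the claim for these $j$.

Multiplying the defining equation by $\lambda-q$ gives $b\lambda^d=(1-q)q^d$. Hence the numbers
\[
c_i=b\lambda^{i-1}q^{-i}=(1-q)q^{d-i}\lambda^{-(d-i+1)},\qquad i=1,\ldots,d,
\]
are positive, sum to one, and satisfy $c_d\ge1-q$. Define $y_j=0$ for $j<0$, $y_0=1$, and $y_j=\sum_ic_iy_{j-i}$ for $j\ge1$. All $y_j$ lie in $[0,1]$, so
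\begin{align}
|y_j-y_{j-d}|\le1-c_d\le q\qquad\text{for }j\ge1.
\label{eq:renewal}
\end{align}

{\bf Step 2.}
Let $G(z)=\sum_jG_jz^j$, as a formal power series. The recursion gives
\[
G(z)\Bigl\{1-(1-q)z\sum_{i=0}^{d-1}(qz)^i\Bigr\}=\sum_{i=0}^{d-1}(qz)^i.
\]
Multiplying by $1-qz$ yields
\begin{align}
G(z)\{1-z+(1-q)q^dz^{d+1}\}=1-(qz)^d.
\label{eq:runs}
\end{align}
Since $b\lambda^d=(1-q)q^d$, the expression in braces equals $(1-\lambda z)\{1-\sum_ic_i(qz)^i\}$. Therefore,
\[
1-\sum_{j\ge1}W_jz^j=(1-\lambda z)G(z)=\{1-(qz)^d\}\sum_{j\ge0}y_j(qz)^j.
\]
Comparing coefficients gives $W_j=q^j(y_{j-d}-y_j)$ for $j\ge1$. By \eqref{eq:renewal}, $|W_j|\le q^{j+1}$, which proves the claim for $j\ge d$.
\end{proof}

\section{Proofs related to \Cref{thm:lower}}

Fix integers $d,m\ge1$ such that
\begin{align}
H_0:=2+m+\frac{dm(m+1)}2\le H,\qquad S:=A^d\ge12H^2.
\label{eq:conditions}
\end{align}
Set $q=1/A$, take $b$ from \Cref{lem:runs}, and define
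\[
\beta=\frac1{4m},\quad
\alpha=\frac{4m}S,\quad
\vartheta=\frac{(1-\alpha)b}\alpha,\quad
\zeta=\frac{1-\alpha}{S+1-\alpha},\quad
\varrho=\zeta+(1-\zeta)\alpha,\quad
\gamma=\frac{12H^2}S.
\]
These parameters satisfy $\alpha\le1/3$, $0<\vartheta\le\beta$, $\varrho\le\zeta+\alpha\le5m/S$, and
\begin{align}
(1-\zeta)(1-\alpha)q^d=\zeta.
\label{eq:balance}
\end{align}

\subsection{The hard instances}

Step $1$ of an episode only initializes the process. Steps $2,\ldots,H_0-1$ form $m$ phases. Phase $k$ consists of $d(m-k+1)$ \emph{moves} followed by one \emph{review}. A reward can be paid only at step $H_0$, and any later step has a single state.

Define $u_{H_0}=1$ and $v_{H_0}=0$. For $2\le h<H_0$, set
\begin{align}
(u_h,v_h)=
\begin{cases}
\bigl(u_{h+1},\ \varrho u_{h+1}+(1-\varrho)v_{h+1}\bigr)&\text{if $h$ is a move},\\
\bigl((1-\beta)u_{h+1}+\beta v_{h+1},\ v_{h+1}\bigr)&\text{if $h$ is a review}.
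\end{cases}
\label{eq:uv}
\end{align}
Backward induction gives
\begin{align}
0\le v_h\le u_h\le1,\qquad u_h\ge(1-\beta)^m\ge\tfrac34,\qquad v_h\le H\varrho.
\label{eq:uvbounds}
\end{align}

\paragraph{Tracks.}
There are $N=A^H$ tracks, all driven by the same actions. Each has an \emph{age} $O_h\in\{0,1,\ldots,d,\dagger\}$, with $O_2=0$. A track is \emph{on} at age $0$, \emph{off} at ages $1,\ldots,d$, and \emph{dead} at the absorbing age $\dagger$. At each move it receives a fresh uniform key $K_h\in\mathcal A$. Its \emph{display} states whether it is on, off, or dead. At a move, the display also shows $K_h$ if the track is on.

After the action of a move is chosen, we draw one bit $\Phi_h\sim\operatorname{Ber}(\zeta)$ common to all tracks, and one bit $I_h\sim\operatorname{Ber}(\alpha)$ for each track. All keys and bits are independent. A living track changes age as follows.
\begin{itemize}
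\item[(M1)] If $\Phi_h=1$, then $O_{h+1}=\one\{O_h=d\}$.
\item[(M2)] If $\Phi_h=0$ and $I_h=1$, then $O_{h+1}=0$.
\item[(M3)] Suppose $\Phi_h=I_h=0$. From age $0$, the next age is $\one\{a_h\ne K_h\}$. From an age in $\{1,\ldots,d-1\}$, the age increases by one. From age $d$, the next age is drawn afresh: it is $0$ with probability $q^d$, and $d+1-i$ with probability $(1-q)q^{i-1}$ for $i=1,\ldots,d$.
\end{itemize}

At a review, the action is ignored. For each track, set
\[
\Theta=(-\vartheta)^{\sum_sI_s}\prod_s(1-\Phi_s),
\]
where $s$ ranges over the moves of the current phase. A \emph{decoy} fails the review with probability $\beta+(1-\beta)\Theta$. This number lies in $[0,1]$ because $-\beta\le\Theta\le1$. A \emph{genuine} track uses the same probability when it is off, and uses $\beta$ when it is on. A track that passes keeps its age. A living track that fails at step $h$ is restarted at age $0$ with probability $v_{h+1}/u_{h+1}$, and dies otherwise. Different tracks use independent coins.

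In model $g\in\{1,\ldots,N\}$, track $g$ is genuine and all others are decoys. The reward at step $H_0$ is one if track $g$ is on, and zero otherwise. In the reference model $0$, all tracks are decoys and all rewards are zero.

\paragraph{A shared memory for the decoys.}
Updating the decoy ages separately would let the policy influence too many state variables. We implement them instead with one queue of $d$ slots, initially empty.

At a move with $\Phi_h=0$, the content of slot $d$ is discarded, all other contents advance one slot, and $(h,a_h)$ enters slot $1$. At a move with $\Phi_h=1$, the content of slot $d$ is placed in slot $1$ and the other slots are emptied. Reviews do not change the queue. The time indices in the queue thus depend only on $\Phi=(\Phi_h)_h$.

A decoy is \emph{pardoned} at a move with $\Phi_h=0$ and $I_h=1$, and at a restart. A queue entry $(s,a_s)$ is an \emph{error} for that decoy if $a_s\ne K_s$ and the decoy has not been pardoned at step $s$ or later. We define the age of a living decoy to be the largest index of a slot containing an error, or $0$ if there is none.

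\begin{lemma}\label{lem:queue}
For every fixed action sequence and every fixed $\Phi$, the queue implementation gives a decoy the same joint law of ages, displays, bits $I_h$, and review outcomes as the rules above.
\end{lemma}
\begin{proof}
We prove the claim by induction on $h$, together with the following invariant. Condition on the listed variables up to the current display, and suppose the age is $o\in\{1,\ldots,d\}$. Then slots $1,\ldots,o-1$ contain unpardoned entries. Their keys, the undisplayed current key, and all future keys are independent and uniform. At age $0$, all future keys are independent and uniform.

If $\Phi_h=1$, only the entry in slot $d$ remains. It is an error exactly when $O_h=d$, which gives (M1). A pardon removes all errors, which gives (M2). The first case of (M3) is immediate. In these cases the new age is at most one and no future key has been examined, so the invariant holds.

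Suppose $\Phi_h=I_h=0$ and $1\le o<d$. The oldest error advances one slot, and the new entry has an unexamined key. This gives the second case of (M3) and preserves the invariant.

Suppose $\Phi_h=I_h=0$ and $o=d$. After the move, all $d$ slots contain unpardoned entries with independent uniform keys. Examine them from slot $d$ downward, stopping at the first error. This produces the distribution in the third case of (M3), and leaves the keys in the lower slots unexamined.

Finally, a review outcome depends only on the bits and on fresh coins. It reveals nothing about the keys, and a restart gives age $0$.
\end{proof}

\paragraph{States.}
For $2\le h\le H_0$, let $\xi_h$ contain all keys drawn through step $h$, all bits drawn before step $h$, and the outcomes of all earlier decoy reviews. These variables are drawn even for dead tracks, so the law of $\xi_h$ does not depend on the policy.

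The \emph{latent state} $z_h$ consists of $\xi_h$, the $d$ actions in the queue, and the age of the genuine track. An empty slot stores a default action. The genuine track follows (M1)--(M3) directly and does not use the queue. This defines a finite MDP. Let $\mathcal Z_h$ be the set of all such triples, whose size does not depend on $g$. The vector $y(z_h)$ of all $N$ displays is a function of $z_h$.

To conceal the rest of the latent state, fix a large integer $n_0$ and bijections
\[
\phi_h:\mathcal Z_h\times\{1,\ldots,n_0\}\to\{1,\ldots,n_0|\mathcal Z_h|\}.
\]
The MDP $\mathcal M_{g,\phi}$ has states $x_h=(y(z_h),\phi_h(z_h,\iota_h))$, where the $\iota_h$ are fresh uniform indices. The second coordinate determines $z_h$, so this process is Markov. We take all pairs of a display vector and an index as the state space, which is common to all $(g,\phi)$. A pair $(y,i)$ that is not of the above form is never visited. We give it the dynamics and reward of a fixed latent state whose genuine track has display $y_g$.

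\begin{lemma}\label{lem:valid}
There are functions $f^1,\ldots,f^N$, not depending on $\phi$, such that $\mathcal M_{g,\phi}$ has $Q^*=f^g$. Moreover, $J^*\ge3/4$ and $\sum_x\mu_h(x)\le(d+2)S$ for every $h$.
\end{lemma}
\begin{proof}
{\bf Step 1.}
Consider the genuine track at a move, in any latent state. If it is on and $a_h=K_h$, it stays on. In every other case in which it is alive with age less than $d$, it is on after the move with probability $\zeta+(1-\zeta)\alpha=\varrho$. At age $d$, this probability is
\[
(1-\zeta)\{\alpha+(1-\alpha)q^d\}=\varrho,
\]
where the equality uses \eqref{eq:balance}.

{\bf Step 2.}
We claim that the optimal value at step $h$ is $u_h$, $v_h$, or $0$ according as the genuine track is on, off, or dead. This holds at step $H_0$, and it always holds for a dead track. Suppose it holds at step $h+1$.

At a move, Step 1 shows that playing the displayed key has action value $u_h$. Every other action at a living track has action value $v_h\le u_h$.

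At a review, failure has value $(v_{h+1}/u_{h+1})u_{h+1}=v_{h+1}$. An off track therefore has value $v_{h+1}=v_h$, whatever its failure probability. An on track has value $(1-\beta)u_{h+1}+\beta v_{h+1}=u_h$.

This proves the claim. It also shows that $Q^*_h$ is a fixed function of the action and the display of track $g$, which we call $f^g_h$. At step $1$, every action has value $u_2\ge3/4$.

{\bf Step 3.}
If $z$ has first component $\xi$, every policy satisfies
\[
\Pp^\pi\bigl(x_h=(y(z),\phi_h(z,\iota))\bigr)\le\Pp(\xi_h=\xi)/n_0.
\]
For each $\xi$, there are $(d+2)S$ choices of the other components of $z$. Summing over $z$ and $\iota$ proves the last assertion.
\end{proof}

\subsection{Indistinguishability of the tracks}

The \emph{record} of a track in a phase consists of its age at the start of the phase and its displays up to and including the review step. The next lemma is the reason for the negative factor in $\Theta$.

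\begin{lemma}\label{lem:cancel}
Fix the actions, the sequence $\Phi$, and a starting age in $\{0,\ldots,d\}$ for a phase with $T$ moves. Let $Y$ be the record of the track. Then
\[
\E\Bigl[\one\{\text{on at the review}\}\,\bigl|\E[\Theta\mid Y]\bigr|\Bigr]\le(4d^2/S)^{T/d}.
\]
\end{lemma}
\begin{proof}
{\bf Step 1.}
We may assume that $\Phi$ vanishes throughout the phase, since otherwise $\Theta=0$. The left side equals the sum of $|\E[\Theta\one\{Y=y\}]|$ over the records $y$ that end on. In these expectations, a move with $I_h=0$ carries weight $1-\alpha$, and a move with $I_h=1$ carries weight $-\alpha\vartheta=-(1-\alpha)b$.

Cut a record at each visit to age $0$. By the Markov property of (M2)--(M3), its weight is the product of the weights of its segments.

{\bf Step 2.}
Consider the chain (M3) started at age $1$. It reaches age $i$ deterministically after $i-1$ moves, for $i\le d$. Conditioning on its $d$th move shows that its probability of avoiding $0$ for $j$ moves is the number $G_j$ of \Cref{lem:runs}. With the weighted bits included, a first visit to $0$ at move $j\ge1$ therefore has weight
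\[
(1-\alpha)^j\{(G_{j-1}-G_j)-bG_{j-1}\}=(1-\alpha)^jW_j.
\]
There are three kinds of segments.
\begin{itemize}
\item A segment from age $0$ whose key equals the action has length one and weight $q(1-\alpha)(1-b)\in[0,q]$.
\item For each $l\ge1$, there are $A-1$ segments of length $l$ from age $0$ whose key differs from the action. Their absolute weights sum to $(1-q)(1-\alpha)^l|W_{l-1}|$.
\item An initial segment of length $l$ from age $i\ge1$ has weight $(1-\alpha)^lW_{l+i-1}$.
\end{itemize}
By \Cref{lem:runs}, the last two quantities are at most $\omega_l=q^{\max\{l,d\}}$ in absolute value.

{\bf Step 3.}
Let $\Gamma_t$ be the total absolute weight of the records with $t$ moves that start and end at age $0$. Then $\Gamma_0=1$ and
\begin{align}
\Gamma_t\le q\Gamma_{t-1}+\sum_{l=1}^t\omega_l\Gamma_{t-l}.
\label{eq:gamma}
\end{align}
The right side also bounds the corresponding total from any off starting age.

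Set $s=(4d^2)^{-1/d}$. Then $q\le s$ by \eqref{eq:conditions}, and $1-s\ge(1-s^d)/d\ge3/(4d)$. Hence
\[
\sum_{l\ge1}\omega_l(s/q)^l\le ds^d+\frac{s^d}{1-s}\le\frac7{12d}\le1-s,
\]
where the first inequality treats $l<d$ and $l\ge d$ separately. Induction now shows that the right side of \eqref{eq:gamma} is at most $(q/s)^t=(4d^2/S)^{t/d}$. Taking $t=T$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:needle}
Consider a learner that observes only displays and rewards, and runs $n+1$ episodes. Let $\Pp_g$ denote probability in model $g$. Then
\[
\frac1N\sum_{g=1}^N\Pp_g(\text{episode $n+1$ has reward one})\le3(n+1)(m+1)\gamma^m.
\]
\end{lemma}
\begin{proof}
{\bf Step 1.}
Enlarge the transcript by revealing each $\Phi_h$ after its move and all ages at the start of each phase. The learner may ignore this information. The probability of a transcript is a product of factors for the learner, factors for $\Phi$, and one factor for each track. The factor for a track is the probability of its entries when the actions and $\Phi$ are held fixed. Thus, given the past and the current $(a_h,\Phi_h)$, the next entries of the tracks are independent. By \Cref{lem:queue}, their kernels can be computed from (M1)--(M3) and the review rules.

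Given its starting age, a track has the same law before the review whether it is genuine or a decoy. Hence models $0$ and $g$ have the same kernels at every move, and at every review at which track $g$ is off or dead. If it is on at review $k$, its conditional failure probabilities in the two models are $\beta+(1-\beta)\E[\Theta_{g,k}\mid Y_{g,k}]$ and $\beta$. Here $\Theta_{g,k}$ and $Y_{g,k}$ refer to track $g$ in phase $k$, and the conditional expectation is computed with the actions and $\Phi$ fixed. The rewards differ only if track $g$ is on at step $H_0$.

The total variation distances between the kernels in one episode therefore sum to at most
\[
\Delta_g=\sum_{k=1}^m\one\{g\text{ is on at review }k\}\bigl|\E[\Theta_{g,k}\mid Y_{g,k}]\bigr|
+\one\{g\text{ is alive at step }H_0\}\le m+1.
\]

{\bf Step 2.}
Work in model $0$. If all bits $\Phi_h$ and $I_h$ of a track vanish in a phase, then $\Theta=1$ and the track fails. A living decoy thus survives the phase with probability at most
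\[
H(\zeta+\alpha)+\tfrac43H\varrho\le\frac{12mH}S\le\gamma,
\]
where the restart probability is bounded using \eqref{eq:uvbounds}. Decoy review outcomes do not depend on the actions, and they are independent across phases.

Let $\sigma_k(\Phi)$ be the probability, given $\Phi$, that a decoy survives its first $k-1$ reviews. Then $\E\sigma_k(\Phi)\le\gamma^{k-1}$. For every fixed action sequence, \Cref{lem:cancel} and $4d^2/S\le\gamma$ give
\[
\E[\Delta_g\mid\Phi]\le\delta(\Phi):=\sum_{k=1}^{m+1}\sigma_k(\Phi)\gamma^{m-k+1},
\qquad \E\delta(\Phi)\le(m+1)\gamma^m.
\]

{\bf Step 3.}
In the queue implementation, $\Delta_g$ is a function $\Delta_g(a)$ of the action sequence $a\in\mathcal A^H$, the sequence $\Phi$, and the keys, bits, and review outcomes of track $g$. Given $\Phi$, these last variables are independent across tracks. However the learner chooses its actions, each episode satisfies
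\[
\E_0\frac1N\sum_g\Delta_g
\le\E_0\max_{a\in\mathcal A^H}\frac1N\sum_g\Delta_g(a)
\le\frac{(m+1)H\log A}N+2\E\delta(\Phi)
\le3(m+1)\gamma^m,
\]
where the second inequality applies \Cref{lem:max} to $\Delta_g(a)/(m+1)$ given $\Phi$; and the third uses $H\log A/N\le HA^{1-H}\le HS^{-m}\le\gamma^m$, which follows from $dm\le H-1$.

By \Cref{lem:tv}, $N^{-1}\sum_g\TV(\Pp_0,\Pp_g)\le3(n+1)(m+1)\gamma^m$. The lemma follows because model $0$ never pays a reward.
\end{proof}

\subsection{Proof of \Cref{thm:lower}}
\begin{proof}
{\bf Step 1.}
Assume \eqref{eq:conditions}, and let $1\le n\le\gamma^{-m}/(48H)$. Take $n_0=8H(n+1)^2$ and $\cF=\{f^1,\ldots,f^N\}$. Fix a learner using $n$ episodes, and run its output policy as episode $n+1$. Draw $g$ and the bijections $\phi_h$ independently and uniformly.

With probability at least $7/8$, at every step $h$ the indices $\iota_h$ of the $n+1$ episodes are distinct. Condition on such indices, and reveal the values of $\phi_h$ only when they are used. Each new value is uniform among the values not yet seen at that step, whatever the latent state. A learner that sees only displays and rewards can therefore simulate the second coordinates with private randomness. This simulation does not depend on $g$. By \Cref{lem:needle}, the average of $\E J(\widehat\pi)$ over $(g,\phi)$ is at most
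\[
\tfrac18+3(n+1)(m+1)\gamma^m\le\tfrac18+6nH\gamma^m\le\tfrac14.
\]
By \Cref{lem:valid}, the learner has error at least $1/2$ in some $\mathcal M_{g,\phi}$.

{\bf Step 2.}
Modify each instance so that its first transition enters $\mathcal M_{g,\phi}$ with probability $4\varepsilon$. Otherwise it enters a fixed absorbing state with no reward. Realizability is preserved by extending every $f^g$ by zero at this state and multiplying $f^g_1$ by $4\varepsilon$. The coverability sum is now at most $1+4\varepsilon(d+2)S$.

Every policy value is multiplied by $4\varepsilon$. A learner for the modified instances can be simulated on the original ones with no additional episodes. Step 1 thus shows that its error is at least $2\varepsilon$ on some modified instance. We conclude that
\begin{align}
\sN\ge\frac1{48H}\left(\frac{S}{12H^2}\right)^m
\qquad\text{whenever \eqref{eq:conditions} holds and }1+4\varepsilon(d+2)S\le C.
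\label{eq:finite}
\end{align}

{\bf Step 3.}
Write $\Lambda_0=\log(288AH^3)$. The theorem is trivial if $\Lambda\le\Lambda_0$ or $\sE\le4\Lambda$, so assume that neither holds. Choose
\[
d=\left\lfloor\log_A\frac{C}{24H\varepsilon}\right\rfloor,
\qquad m=\left\lfloor\sqrt{2H/d}\right\rfloor-2.
\]
Then $1\le d\le\Lambda/\log A\le H$, where the last inequality uses $\sE>4\Lambda$. It follows that $m\ge\sE/\Lambda-3\ge1$ and $H_0\le d(m+2)^2/2\le H$. The choice of $d$ also gives
\[
\log\frac{S}{12H^2}\ge\Lambda-\Lambda_0>0,
\qquad
1+4\varepsilon(d+2)S\le1+12\varepsilon H\frac{C}{24H\varepsilon}\le C,
\]
where the last inequality uses $C\ge2$. Hence \eqref{eq:finite} applies, and
\[
\log\sN\ge\left(\frac{\sE}\Lambda-3\right)(\Lambda-\Lambda_0)-\log(48H)
\ge\left(1-\frac{\Lambda_0}\Lambda\right)\sE-4\Lambda,
\]
where the second inequality uses $\log(48H)\le\Lambda$. This proves the theorem.
\end{proof}

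\end{document}
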